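# A short proof of the multiple ergodic theorem for tempered functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Koutsogiannis's theorem that multiple ergodic averages of commuting transformations, along tempered functions of different growth, converge to the product of the conditional expectations. We also remove its hypothesis on linear combinations. The proof uses no nilmanifolds, Host–Kra seminorms or degree lowering. They are replaced by a short lemma about two factors of one system.

## 1. Introduction

Let $T_1,\dots,T_\ell$ be commuting invertible measure-preserving transformations of a probability space $(X,\mu)$. Let $\mathcal I_i$ be the $\sigma$-algebra of $T_i$-invariant sets. We write $Tf=f\circ T$, $\mathbb E_{n\le N}=\frac1N\sum_{n=1}^N$ and $e(t)=e^{2\pi it}$. The notation $g_2\prec g_1$ means $g_2(x)/g_1(x)\to0$ as $x\to\infty$.

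The class $\mathcal T$ of tempered functions [BH, K] consists of the smooth real functions $g$ on a half-line such that:

- the limit $\alpha_j=\lim_{x\to\infty}xg^{(j+1)}(x)/g^{(j)}(x)$ exists and is finite for every $j\ge0$;
- for some integer $d\ge0$, we have $d<\alpha_0\le d+1$ and $g^{(d+1)}(x)\to0$.

It contains oscillating functions such as $x^{1/2}(2+\cos\sqrt{\log x})$.

**Theorem.** *Let $g_\ell\prec\dots\prec g_1$ belong to $\mathcal T$. For all $f_1,\dots,f_\ell\in L^\infty(\mu)$,*
$$
\mathbb E_{n\le N}\prod_{i=1}^\ell T_i^{\lfloor g_i(n)\rfloor}f_i\longrightarrow\prod_{i=1}^\ell E(f_i\mid\mathcal I_i)\qquad\text{in }L^2(\mu).
$$

Koutsogiannis [K, Theorem 2.7] proved this under the additional assumption that every nontrivial linear combination of the $g_i$ lies in $\mathcal T$. That assumption is not automatic (see Section 6).

### Previous work

The proof in [K] follows Frantzikinakis's proof for Hardy field functions [F2]. It obtains Host–Kra seminorm estimates by PET induction and an argument with dual sequences. It then applies the Host–Kra structure theorem and equidistribution results on nilmanifolds. Sublinear, superlinear and mixed families are treated separately.

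The simplest existing alternative I know is to replace the nilmanifold part by the joint ergodicity criterion of Frantzikinakis and Kuca [FK, Theorem 2.1], which extends [F3]. This is the current standard strategy; see the survey [Ku]. It still needs the seminorm estimates. Moreover, the criterion is itself proved by a substantial degree lowering argument, adapted from Peluse and Prendiville. This strategy gives very general results for Hardy sequences [DKKST], but those results do not include the oscillating members of $\mathcal T$.

### What is new

1. **A short replacement for the structure theory and for degree lowering** (Section 3). We keep the *unaveraged* terms of the dual functions. These are closed under multiplication, so their span is dense in the $L^2$ space of a factor of an extension of $X$. Lemma 2 uses this to pass from eigenfunctions to linear averages of every length.
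2. **One argument for all growth rates** (Sections 4 and 5). We expand along $n+qh^2$, choosing $q$ to normalize one leading coefficient. Then one polynomial PET induction handles every index and every degree. The same expansion gives the exponential sum estimate without any assumption on linear combinations.

Several ideas are borrowed. The induction on the number of eigenfunctions comes from [F3, FK]. Lemma 1 is a known fact about nonergodic eigenfunctions (compare [FH]). Lemma 2 was suggested by the quasi-disjointness of distal systems [Be, MRR]. PET induction is due to Bergelson [B], and nice families to [CFH]. Variable polynomials and rescaled Taylor expansions appear in [F1, T].

We use no result from these papers. The facts used without proof are classical:

- the mean ergodic theorem, Herglotz's theorem, and the Gelfand–Naimark and Riesz representation theorems;
- Wiener's lemma: a finite atomless measure $\sigma$ on the circle satisfies $\mathbb E_{t\le R}|\hat\sigma(t)|\to0$;
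- Weyl's equidistribution criterion;
- Weyl's estimate: $\mathbb E_{h\le H}e(Q_H(h))\to0$ if the real polynomials $Q_H$ all have the same positive degree and the same irrational leading coefficient.

## 2. Two definitions and an inequality

Let $S$ be one of the $T_i$. An **eigenfunction** of $S$ is a bounded function $\chi$ with $S\chi=\lambda\chi$, where $\lambda$ is an $S$-invariant *function* of modulus one. Thus $S^n\chi=\lambda^n\chi$. Eigenfunctions of $S$ are preserved by products, by complex conjugation and by every $T_j^{\pm1}$.

For a tuple $c=(c_1,\dots,c_m)$ of nonzero integers, possibly empty and with repetitions allowed, put
$$
M_c(f)=\limsup_{H\to\infty}\ \sup_{\|\varphi_j\|_\infty\le1}\ \mathbb E_{h\le H}\Big|\int f\prod_{j=1}^mS^{c_jh}\varphi_j\,d\mu\Big|. \tag{1}
$$
Call $f\in L^\infty(\mu)$ **negligible** for $S$ if $M_c(f)=0$ for every $c$. In that case $\bar f$ is negligible too.

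We use van der Corput's inequality in the following form. If $v,v_1,v_2,\dots$ lie in the unit ball of a Hilbert space, then
$$
\Big(\mathbb E_{h\le H}|\langle v_h,v\rangle|\Big)^2\le\frac1R+2\,\mathbb E_{t\le R}\,\mathbb E_{h\le H}|\langle v_h,v_{h+t}\rangle|+O(R/H), \tag{2}
$$
with an absolute implied constant. To see this, multiply each $v_h$ by a scalar of modulus one so that $\langle v_h,v\rangle\ge0$. The left side is then at most $\|\mathbb E_{h\le H}v_h\|^2$. Replace $v_h$ by $\mathbb E_{r\le R}v_{h+r}$, apply Cauchy–Schwarz in $h$, and expand the square.

## 3. A convergence criterion

### Two factors of one system

Let $(Y,\nu,S)$ be an invertible probability-preserving system. Let $\mathcal X$ and $\mathcal U$ be factors, that is, sub-$\sigma$-algebras preserved by $S^{\pm1}$. Let $\mathcal I$ consist of the $S$-invariant sets in $\mathcal X$, and assume $\mathcal I\subset\mathcal U$. All of this is understood modulo null sets.

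On $Y$, an eigenfunction will mean a bounded $\chi$ with $S\chi=\lambda\chi$, where $\lambda$ is $\mathcal I$-measurable and of modulus one. For $u\in L^1(\nu)$, define $M_c(u)$ as in (1), with the $\varphi_j$ required to be $\mathcal X$-measurable. On the factor $\mathcal X$, both notions agree with those of Section 2. Clearly $M_c$ is a seminorm, and
$$
M_c(u)=M_c\big(E(u\mid\mathcal X)\big)\le\|E(u\mid\mathcal X)\|_1\le\|u\|_1. \tag{3}
$$

**Lemma 1.** *Suppose $u\in L^2(\mathcal U)$ is orthogonal to all $\mathcal U$-measurable eigenfunctions. Put $\rho_t=E(S^tu\cdot\bar u\mid\mathcal I)$. Then $\mathbb E_{t\le R}\|\rho_{at}\|_1\to0$ for every nonzero integer $a$.*

*Proof.* For finitely supported complex sequences $(z_s)$,
$$
\sum_{s,t}z_s\bar z_t\rho_{s-t}=E\Big(\big|\sum_sz_sS^su\big|^2\ \Big|\ \mathcal I\Big)\ge0.
$$
Taking $z_s\in\mathbb Q(i)$, we see that $(\rho_t(y))_t$ is positive definite for almost every $y$. By Herglotz's theorem, $\rho_t(y)=\int e(tx)\,d\sigma_y(x)$ for finite measures $\sigma_y$ on $[0,1)$. These depend $\mathcal I$-measurably on $y$, since their Fourier coefficients do.

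Let $\theta(y)$ be the smallest point of $[0,1)$ that maximizes $x\mapsto\sigma_y(\{x\})$. The function $\theta$ is $\mathcal I$-measurable. Indeed, the largest mass of a point of $[0,b]$ is
$$m_b(y)=\lim_{r\to\infty}\max_J\sigma_y(J\cap[0,b]),$$
where $J$ runs over the dyadic intervals of length $2^{-r}$, and $\{\theta\le b\}=\{m_b=m_1\}$.

Apply the mean ergodic theorem to the unitary operator $e(-\theta)S$ on $L^2(\mathcal U)$. The averages $\mathbb E_{t\le R}\,e(-t\theta)S^tu$ converge to some $\psi$ with $S\psi=e(\theta)\psi$. The truncations $\psi1_{\{|\psi|\le K\}}$ are eigenfunctions, so $\psi\perp u$. Since $|\rho_t|\le\rho_0\in L^1$, dominated convergence gives
$$
0=\langle\psi,u\rangle=\lim_{R\to\infty}\int\mathbb E_{t\le R}\,e(-t\theta)\rho_t\,d\nu=\int\sigma_y(\{\theta(y)\})\,d\nu(y).
$$
Hence almost every $\sigma_y$ is atomless. Wiener's lemma and dominated convergence give the case $a=1$. The general case follows from $\mathbb E_{t\le R}\|\rho_{at}\|_1\le|a|\,\mathbb E_{t\le|a|R}\|\rho_t\|_1$. ∎

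The next lemma is the key step.

**Lemma 2.** *Suppose every $\mathcal X$-measurable eigenfunction $\chi$ with $E(\chi\mid\mathcal I)=0$ is orthogonal to $L^2(\mathcal U)$. Then*
$$
M_c(u)\le\|E(u\mid\mathcal I)\|_1\qquad\text{for all }c\text{ and all }u\in L^1(\mathcal U).
$$

*Proof.* Let $\psi$ be a $\mathcal U$-measurable eigenfunction, say $S\psi=\lambda\psi$. Conditional expectations onto $\mathcal X$ and $\mathcal I$ commute with $S$ and with multiplication by $\lambda$. Thus $\chi=E(\psi\mid\mathcal X)-E(\psi\mid\mathcal I)$ is an eigenfunction with $E(\chi\mid\mathcal I)=0$. By hypothesis, $0=\langle\psi,\chi\rangle=\|\chi\|_2^2$. Therefore
$$
E(\psi\mid\mathcal X)=E(\psi\mid\mathcal I). \tag{4}
$$

We now induct on the length $m$ of $c$. For $m=0$ we have $M_c(u)=|\int u\,d\nu|$, and the claim is clear. Let $m\ge1$. By (3) and density, we may assume $u\in L^2(\mathcal U)$, and by scaling that $\|u\|_2\le1$.

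Write $u=u_1+u_2$, where $u_1$ lies in the closed span of the $\mathcal U$-measurable eigenfunctions and $u_2$ is orthogonal to that span. The span contains $L^2(\mathcal I)$, so $E(u_1\mid\mathcal I)=E(u\mid\mathcal I)$. By (3) and (4), $M_c(u_1)\le\|E(u\mid\mathcal I)\|_1$. It remains to show that $M_c(u_2)=0$.

Apply (2) with $v=\bar\varphi_m$ and $v_h=S^{-c_mh}\big(u_2\prod_{j<m}S^{c_jh}\varphi_j\big)$. Then $\langle v_h,v\rangle$ is the integral in the definition of $M_c(u_2)$, and
$$
\langle v_h,v_{h+t}\rangle=\int\big(S^{c_mt}u_2\cdot\bar u_2\big)\prod_{j<m}S^{c_jh}\big(S^{c_mt}\varphi_j\cdot S^{c_jt}\bar\varphi_j\big)\,d\nu.
$$
The function $S^{c_mt}u_2\cdot\bar u_2$ again belongs to $L^1(\mathcal U)$, so the induction hypothesis applies to it. Thus, for every $R$,
$$
M_c(u_2)^2\le\frac1R+2\,\mathbb E_{t\le R}\big\|E(S^{c_mt}u_2\cdot\bar u_2\mid\mathcal I)\big\|_1.
$$
The right side tends to zero by Lemma 1. ∎

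### The criterion

For sequences $a_1,\dots,a_\ell:\mathbb N\to\mathbb Z$, write
$$A_N(f_1,\dots,f_\ell)=\mathbb E_{n\le N}\prod_{i=1}^\ell T_i^{a_i(n)}f_i.$$
When we call the $i$-th function an eigenfunction, we mean an eigenfunction of $T_i$.

**Proposition 3.** *Assume the following.*

**(E)** *$\mathbb E_{n\le N}\,e\big(\sum_i\theta_ia_i(n)\big)\to0$ for every $\theta\in\mathbb R^\ell\setminus\mathbb Z^\ell$.*

**(N)** *For every $k$ and all bounded $f_1,\dots,f_\ell$: if $f_1,\dots,f_{k-1}$ are eigenfunctions and $f_k$ is negligible for $T_k$, then $\|A_N(f_1,\dots,f_\ell)\|_2\to0$.*

*Then $A_N(f_1,\dots,f_\ell)\to\prod_iE(f_i\mid\mathcal I_i)$ in $L^2(\mu)$ for all bounded $f_1,\dots,f_\ell$.*

*Proof.* Let $(C_k)$ be the statement that the conclusion holds whenever $f_1,\dots,f_k$ are eigenfunctions. We want $(C_0)$.

If $T_if_i=\lambda_if_i$ for all $i$, with $\lambda_i$ as in Section 2, then $A_N=\prod_if_i\cdot\mathbb E_{n\le N}\prod_i\lambda_i^{a_i(n)}$. By (E), this converges boundedly and almost everywhere to $\prod_if_i1_{\{\lambda_i=1\}}$. By the mean ergodic theorem, $f_i1_{\{\lambda_i=1\}}=E(f_i\mid\mathcal I_i)$. This proves $(C_\ell)$.

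Assume $(C_k)$ for some $k\ge1$, and put $S=T_k$. The function $E(f_k\mid\mathcal I_k)$ is an eigenfunction. So to prove $(C_{k-1})$, it suffices to show that $\|A_N\|_2\to0$ when $f_1,\dots,f_{k-1}$ are eigenfunctions and $E(f_k\mid\mathcal I_k)=0$.

*The extension.* Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. The uniformly bounded arrays $u=(u_{N,n})_{1\le n\le N}$ with entries in $L^\infty(\mu)$ form a commutative unital $C^*$-algebra. The transformation $S$ acts on it entrywise and preserves the state
$$u\mapsto\lim_{N\to\omega}\mathbb E_{n\le N}\int u_{N,n}\,d\mu.$$
By the Gelfand–Naimark and Riesz theorems, the algebra is $C(Y)$ for a compact space $Y$, and the state is a probability measure $\nu$. The action of $S$ comes from a homeomorphism preserving $\nu$.

The constant arrays identify $L^\infty(\mu)$ with $L^\infty(Y,\mathcal X,\nu)$ for a factor $\mathcal X$. Under this identification, $\mathcal I=\mathcal I_k$.

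*The second factor.* Let $\mathcal G$ be the set of all arrays of the form
$$
u_{N,n}=S^{-a_k(n)}\Big(w_N\prod_{i\ne k}T_i^{a_i(n)}f_i\Big),
$$
where $(w_N)$ is a bounded sequence in $L^\infty(\mu)$, the $f_i$ are bounded, and $f_1,\dots,f_{k-1}$ are eigenfunctions. The set $\mathcal G$ is closed under products, conjugation and $S^{\pm1}$, and it contains $L^\infty(\mathcal I)$. Hence it generates a factor $\mathcal U\supset\mathcal I$, and its linear span is dense in $L^2(\mathcal U)$. For such an array $u$ and any $f\in L^\infty(\mu)$,
$$
\int uf\,d\nu=\lim_{N\to\omega}\int w_N\,A_N(f_1,\dots,f_{k-1},f,f_{k+1},\dots,f_\ell)\,d\mu. \tag{5}
$$

*Conclusion.* By $(C_k)$, the right side of (5) vanishes when $f$ is an eigenfunction with $E(f\mid\mathcal I)=0$. So the hypothesis of Lemma 2 holds.

Given $u\in\mathcal G$, put $F=E(u\mid\mathcal X)-E(u\mid\mathcal I)\in L^\infty(\mu)$. By (3) and Lemma 2,
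$$M_c(F)=M_c\big(u-E(u\mid\mathcal I)\big)=0\qquad\text{for every }c.$$
Thus $\bar F$ is negligible. By (N) and (5), $0=\int u\bar F\,d\nu=\|F\|_2^2$.

Hence $E(u\mid\mathcal X)$ is $\mathcal I$-measurable, and (5) vanishes for *every* bounded $f$ with $E(f\mid\mathcal I)=0$. Taking $f=f_k$ and $w_N=\overline{A_N(f_1,\dots,f_\ell)}$ gives $\lim_{N\to\omega}\|A_N\|_2^2=0$. Since $\omega$ was arbitrary, $(C_{k-1})$ follows. ∎

It remains to verify (E) and (N) for $a_i(n)=\lfloor g_i(n)\rfloor$.

## 4. PET induction

Fix $k$. Let $\mathbf e_1,\dots,\mathbf e_\ell$ be the standard basis of $\mathbb R^\ell$, and write $T^z=\prod_iT_i^{z_i}$ for $z\in\mathbb Z^\ell$.

In this section a **polynomial** is a sequence $p=(p_H)_{H\ge1}$ of $\mathbb R^\ell$-valued polynomials in $h$ of bounded degree. We regard it as one polynomial whose coefficients lie in the vector space of sequences $(\mathbb R^\ell)^{\mathbb N}$. Degrees and leading coefficients are understood in this sense. In particular, a *constant* polynomial is independent of $h$ but may depend on $H$.

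- A polynomial is **good** if it is nonconstant and its leading coefficient is $c\,\mathbf e_k$, where $c$ is a nonzero integer independent of $H$.
- A list $(p_1,\dots,p_m)$ is **nice** if $p_1$ has maximal degree in the list and $p_1,\ p_1-p_2,\ \dots,\ p_1-p_m$ are good.
- A sequence $z=(z_H)$ of maps $\mathbb N\to\mathbb Z^\ell$ **follows** $p$ if $\sup_{H,h}|z_H(h)-p_H(h)|<\infty$.

From now on we omit the subscript $H$.

**Lemma 4.** *Let $(p_1,\dots,p_m)$ be nice, and let $z_j$ follow $p_j$. Let $\varphi_0,\dots,\varphi_m$ be functions bounded by $1$. They may depend on $H$, except that $\varphi_1$ is fixed and negligible for $T_k$.*

*(i) We have*
$$
\lim_{H\to\infty}\mathbb E_{h\le H}\Big|\int\varphi_0\prod_{j=1}^mT^{z_j(h)}\varphi_j\,d\mu\Big|=0.
$$

*(ii) If $\deg p_1\ge2$, the same holds with an extra factor $\lambda^{b(h)}=\prod_i\lambda_i^{b_i(h)}$ in the integrand. Here the $\lambda_i$ are measurable functions of modulus one, and $b$ follows an arbitrary polynomial.*

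*Proof.* We use two operations.

*Freezing.* If $z$ follows a constant polynomial, then for each $H$ it takes at most $K$ values, with $K$ independent of $H$. The terms of our average are nonnegative. So, at the cost of a factor $K$, we may replace $z(h)$ by a single value depending only on $H$. In particular, a factor $T^{z(h)}\varphi_j$ or $\lambda^{z(h)}$ can be absorbed into $\varphi_0$.

*Doubling.* Suppose $\deg p_1\ge2$. Let $v_h$ be the integrand without $\varphi_0$. By (2), it suffices to prove that $\mathbb E_{h\le H}|\int v_h\bar v_{h+t}\,d\mu|\to0$ for all but finitely many $t\ge1$.

This is an average of the same form, with the same $\varphi_1$ and with $\varphi_0=1$. Its exponent $b$, if present, is $b(h)-b(h+t)$. Its list is
$$(p_1,\dots,p_m,p_1^t,\dots,p_m^t),\qquad\text{where }p^t(h)=p(h+t).$$
This list is nice for all but finitely many $t$. Indeed,
$$p_1-p_j^t=(p_1-p_1^t)+(p_1-p_j)^t.$$
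The first summand is good, with leading coefficient proportional to $t$. The second is zero, or good with leading coefficient independent of $t$. So the sum is good for all but at most one $t$.

*Proof of (i).* For $d\ge1$, let $\tau_d$ be the number of distinct leading coefficients among the members of the list that have degree $d$. Call $(\tau_d)_{d\ge1}$ the type of the list. Compare two types at the largest $d$ where they differ. This is a well-ordering, and we induct on it. By freezing, we may assume that no $p_j$ is constant.

Suppose $\deg p_1=1$. Put $z_0=0$ and apply $T^{-z_1(h)}$ to the integrand. For $j\ne1$, niceness gives
$$z_j(h)-z_1(h)=c_jh\,\mathbf e_k+r_j(h),$$
where $c_j$ is a fixed nonzero integer and $r_j$ follows a constant polynomial. After freezing the $r_j$, the limsup is at most a constant times $M_c(\varphi_1)=0$.

Suppose $\deg p_1\ge2$. Double once, which does not change the type, and call the new nice list $(p_1,\dots,p_{2m})$. Choose $j\ge2$ with $\deg p_j$ minimal and, subject to this, with $\deg(p_1-p_j)$ maximal. Apply $T^{-z_j(h)}$ to the integrand. Since now $\varphi_0=1$, we obtain an average with list $(p_i-p_j)_{i\ne j}$ and with $\varphi_j$ in the role of $\varphi_0$.

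This list is nice. The goodness conditions are inherited, so we only need $p_1-p_j$ to have maximal degree. That is clear if $\deg p_j<\deg p_1$. Otherwise all the $p_i$ have the same degree, and it follows from the choice of $j$ and the identity $p_i-p_j=(p_1-p_j)-(p_1-p_i)$.

Finally, $\tau_d$ is unchanged for $d>\deg p_j$ and drops by one for $d=\deg p_j$. So the induction hypothesis applies.

*Proof of (ii).* Doubling preserves $p_1$ and lowers the degree of the polynomial followed by $b$. After finitely many doublings, $b$ follows a constant polynomial. Freeze it and apply (i). ∎

## 5. Proof of the theorem

### Derivatives

Let $g\in\mathcal T$, with $\alpha_j$ and $d$ as in the definition, and put $D=d+1$. Integrating the logarithmic derivative gives $|g^{(j)}(x)|=x^{\alpha_j+o(1)}$. If $\alpha_j\ne0$, then $g^{(j+1)}\sim\alpha_jg^{(j)}/x$, and so $\alpha_{j+1}=\alpha_j-1$. Hence $\alpha_j=\alpha_0-j>0$ for $j\le d$. Multiplying the ratios of consecutive derivatives, we obtain
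$$
|g(x)|=x^{\alpha_0+o(1)},\qquad |g^{(D)}(x)|\asymp\frac{|g(x)|}{x^D},\qquad g^{(r)}(x)=O_r\Big(\frac{|g(x)|}{x^r}\Big)\quad(r\ge0). \tag{6}
$$

### Reduction to polynomials

**Lemma 5.** *Fix $k$ and $\beta>0$. Let $D$ be the integer attached to $g_k$ above, and let $\epsilon=\pm1$ be the eventual sign of $g_k^{(D)}$. Let $(v_n)$ be a bounded sequence in a normed space, and put $\eta=\limsup_N\|\mathbb E_{n\le N}v_n\|$.*

*For every $H$ there are positive integers $n,q$ and real polynomials $P_1,\dots,P_\ell$, of degrees bounded independently of $H$, such that:*

*(a) $\|\mathbb E_{h\le H}v_{n+qh^2}\|\ge\eta-1/H$;*

*(b) $|g_i(n+qh^2)-P_i(h)|\le1/H$ for all $i$ and all $1\le h\le H$;*

*(c) $P_k$ has leading term $\epsilon\beta h^{2D}$, and $\deg P_i<2D$ for $i>k$.*

*Proof.* For large $N$, put
$$
L_N=\Big\lceil\frac N{\log N}\Big\rceil,\qquad I_N=[N,N+L_N)\cap\mathbb Z,\qquad q_N=\Big\lfloor\Big(\frac{\beta D!}{|g_k^{(D)}(N)|}\Big)^{1/D}\Big\rfloor.
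$$
Since $g_k^{(D)}\to0$, we have $q_N\to\infty$. By (6), $q_N=O(N^{1-\delta})$ for some $\delta>0$. In particular $q_N=o(L_N)$.

The logarithmic derivative of $g_k^{(D)}$ is $O(1/x)$. Hence $g_k^{(D)}(x)/g_k^{(D)}(N)\to1$ uniformly for $x\in[N,N+2L_N]$. Also, (6) gives $g_i^{(D)}\prec g_k^{(D)}$ for $i>k$. So, uniformly on that interval,
$$
\frac{q_N^Dg_k^{(D)}(x)}{D!}\to\epsilon\beta,\qquad q_N^Dg_i^{(D)}(x)\to0\quad(i>k).
$$
For $i<k$, (6) gives $q_N^rg_i^{(r)}(x)=O_r(N^{C-r\delta})$ with $C$ independent of $r$. Fix $r>C/\delta$.

Now fix $H$. For $n\in I_N$, expand $g_i(n+q_Nh^2)$ about $n$ by Taylor's formula. Use the Lagrange remainder of order $D$ when $i\ge k$, and of order $r$ when $i<k$. The remainder is $\epsilon\beta h^{2D}+o(1)$ for $i=k$, and $o(1)$ otherwise, uniformly in $n\in I_N$ and $h\le H$. So for all large $N$, every pair $(n,q_N)$ with $n\in I_N$ admits polynomials of degree at most $2\max(r,D)$ satisfying (b) and (c).

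Suppose (a) fails for all these pairs. Since $q_NH^2=o(L_N)$,
$$
\|\mathbb E_{n\in I_N}v_n\|=\|\mathbb E_{n\in I_N}\mathbb E_{h\le H}v_{n+q_Nh^2}\|+o(1)\le\eta-\frac1H+o(1).
$$
Apart from $o(M)$ points, $\{1,\dots,M\}$ is a disjoint union of intervals $I_N$ with $N\ge\sqrt M$. Hence $\eta\le\eta-1/H$, a contradiction. ∎

### Verification of (N)

We may assume that all $f_i$ are bounded by $1$. Let $f_i$ be an eigenfunction with $T_if_i=\lambda_if_i$ for $i<k$, and let $f_k$ be negligible for $T_k$. Apply Lemma 5 in $L^2(\mu)$, with $\beta=1$ and $v_n=\prod_iT_i^{\lfloor g_i(n)\rfloor}f_i$.

For each $H$, with the resulting $n$, $q$ and $P_i$, put $b_i(h)=\lfloor g_i(n+qh^2)\rfloor$ for $h\le H$ and $b_i(h)=\lfloor P_i(h)\rfloor$ for $h>H$. By (b), $|b_i-P_i|\le2$. Put $B_H=\mathbb E_{h\le H}v_{n+qh^2}$. Then
$$
\|B_H\|_2^2=\mathbb E_{h\le H}\int\big(\overline{B_H}\,f_1\cdots f_{k-1}\big)\prod_{i<k}\lambda_i^{b_i(h)}\prod_{i\ge k}T_i^{b_i(h)}f_i\,d\mu.
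$$
By (c), the list $(P_k\mathbf e_k,\dots,P_\ell\mathbf e_\ell)$ is nice, and its first member has degree $2D\ge2$. (This is why we used $h^2$ rather than $h$.) Lemma 4(ii), with $\lambda_i=1$ for $i\ge k$, gives $\|B_H\|_2\to0$. By (a), $\eta=0$, which is (N).

### Verification of (E)

We first show that
$$
\mathbb E_{n\le N}\,e\Big(\sum_i\xi_ig_i(n)\Big)\to0\qquad\text{for every }\xi\in\mathbb R^\ell\setminus\{0\}. \tag{7}
$$
Let $k$ be the first index with $\xi_k\ne0$, and choose $\beta>0$ with $\beta\xi_k$ irrational. Apply Lemma 5 to the terms of the average in (7). For each $H$, the polynomial $Q_H=\sum_i\xi_iP_i$ has leading term $\epsilon\beta\xi_kh^{2D}$. By (a), (b) and Weyl's estimate,
$$\eta\le|\mathbb E_{h\le H}e(Q_H(h))|+O_\xi(1/H)\to0.$$
This proves (7). In particular, each sequence $(g_i(n))$ is equidistributed modulo $1$.

Now let $\theta\in\mathbb R^\ell\setminus\mathbb Z^\ell$, and write $e(\theta_i\lfloor x\rfloor)=e(\theta_ix)\,e(-\theta_i\{x\})$. Given $\gamma>0$, use Fejér means to choose $1$-periodic trigonometric polynomials $\pi_i$ with
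$$|\pi_i|\le1,\qquad\int_0^1|e(-\theta_ix)-\pi_i(x)|\,dx<\gamma.$$
By equidistribution, replacing each $e(-\theta_i\{g_i(n)\})$ by $\pi_i(g_i(n))$ changes the average in (E) by at most $\ell\gamma+o(1)$. The resulting average is a finite linear combination of averages (7) with $\xi\in\theta+\mathbb Z^\ell$. None of these $\xi$ is zero, so it tends to zero. Letting $\gamma\to0$ proves (E).

The theorem now follows from Proposition 3. ∎

## 6. The hypothesis on linear combinations

The following example shows that the theorem covers families excluded in [K]. Let $\psi(t)=2t^{-2-\sin^2\sqrt t}$, and choose $g_1,g_2$ with
$$g_1'(x)=\frac1{\log x},\qquad g_2'(x)=\int_{\log x}^\infty\psi(t)\,dt.$$
Every derivative of $\log\psi$ of positive order tends to zero. Hence $\psi^{(j)}=o(\psi)$ for $j\ge1$, and $\psi(t)=o(\int_t^\infty\psi)$. Differentiation and l'Hôpital's rule then give $\alpha_j=1-j$ for both $g_1$ and $g_2$. So both lie in $\mathcal T$, with $d=0$.

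The bounded positive function $t^2\psi(t)$ tends to zero in Cesàro mean. Thus $\int_t^\infty\psi=o(1/t)$, and $g_2\prec g_1$. However, with $t=\log x$,
$$(g_1-g_2)''(x)=\frac{\psi(t)-t^{-2}}{x}$$
changes sign at arbitrarily large $x$. Therefore $g_1-g_2\notin\mathcal T$.
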